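\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Oc}{\mathcal O_c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\title{Orbital and asymptotic stability in $H^1$ of solitary waves\\ for the modified Camassa--Holm equation}
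\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the smooth zero-background solitary waves of the modified Camassa--Holm equation are orbitally and asymptotically stable in $H^1(\R)$ for the full range $\gamma<c<2\gamma$. The perturbation need only be small in $H^1$, the orbital bound is linear in its size, and the result holds for all time, through wave breaking, for every entropy solution. Deng, Li and Liu recently proved orbital stability in $H^1\cap W^{1,4}$ up to the breaking time. We also show that for every $c>\gamma$, including the limiting wave $c=2\gamma$ and the peaked waves $c>2\gamma$, the solitary wave is, up to symmetries, the unique minimizer of the Hamiltonian at fixed energy, and is orbitally stable among strong solutions. The proofs use a global factorization of the action, a smoothing estimate for the slope, and an explicit Darboux transformation of the linearized flow.
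\end{abstract}

\section{Introduction}\label{sec:intro}
In the theory of Benjamin \cite{Ben} and Grillakis, Shatah and Strauss \cite{GSS}, conserved quantities keep a solution near the orbit of a solitary wave. Convergence to a solitary wave needs dispersive information as well, as in the work of Pego and Weinstein \cite{PW} and Martel and Merle \cite{MM}. For a quasilinear equation there is a further difficulty: a small perturbation can break almost at once, and the conservation laws may then fail. We study these questions for the modified Camassa--Holm (mCH) equation with linear dispersion,
\begin{equation}\label{eq:mch}
m_t+\bigl((u^2-u_x^2)m\bigr)_x+\gamma u_x=0,\qquad m=u-u_{xx},\qquad\gamma>0 .
\end{equation}
Data in $H^s(\R)$, $s>\frac52$, generate a \emph{strong solution} $u\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$ \cite{FGLQ}. It conserves
\[
E(u)=\frac12\int_\R(u^2+u_x^2)\,dx,\qquad
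H(u)=\frac14\int_\R\Bigl(\frac13u_x^4-2u^2u_x^2-u^4-2\gamma u^2\Bigr)dx,
\]
which are defined on $X=H^1(\R)\cap W^{1,4}(\R)$. For each $c>\gamma$ the action $Q_c=H+cE$ has a positive even critical point $\phi_c$, and $\phi_c(x-ct)$ is a solitary wave. It is smooth if $c<2\gamma$ \cite{Mat,LL}. At $c=2\gamma$ its crest has an $|x|^{4/3}$ singularity, and for $c>2\gamma$ it is a peaked wave of the type constructed by Gao, Li and Liu \cite{GLL}. We write $\Oc=\{\phi_c(\cdot-y):y\in\R\}$.

Li and Liu \cite{LL} and Zhang and Zhu \cite{ZZ} proved orbital stability in $X$ by global minimization, for speeds up to about $1.27\gamma$. Li, Liu and Zhu \cite{LLZ} treated all $c\in(\gamma,2\gamma)$ in the $H^3$ topology. The closest result to ours is that of Deng, Li and Liu \cite{DLL}: for all $c\in(\gamma,2\gamma)$, a strong solution that starts $X$-close to $\phi_c$ stays $X$-close to $\Oc$ during its lifespan. Peakons with $\gamma=0$, waves on a nonzero background and multi-solitons are studied in \cite{QLL,DLaL,LTT}. Yang and Fan \cite{YF} obtained long-time asymptotics by inverse scattering, for data in weighted Sobolev spaces. For the quadratic Camassa--Holm equation, Chen, Lan, Liu and Wang \cite{CLLW} proved asymptotic stability of smooth solitons under a sign condition on $m$ that prevents breaking.

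Every $X$-neighborhood of $\phi_c$ contains smooth data with arbitrarily short lifespan (Remark~\ref{rem:life}). A long-time theory for all nearby data must therefore use weak solutions. We use \emph{entropy solutions} (Definition~\ref{def:entropy}), a notion studied by Zhang \cite{Zh} for $\gamma=0$ and slopes of bounded variation. Strong solutions are entropy solutions, and every $u_0\in H^1$ generates a global entropy solution (Proposition~\ref{prop:exist}). Uniqueness is not needed here. The analysis has three steps.

\emph{Step 1}. Every entropy solution satisfies $\norm{u_x(t)}_\infty\le C(1+t^{-1/3})$, where $C$ depends only on $\gamma$ and the energy. This removes the $W^{1,4}$ hypothesis on the data.

\emph{Step 2}. We compare an arbitrary $u\in X$ with the solitary wave of the same height, by writing the action density as an exact derivative plus two squares. The resulting inequality holds on all of $X$ and for all $c>\gamma$. Breaking dissipates $Q_c$ wherever $u^2<c$, and $\max\phi_c^2<c$ exactly when $c<2\gamma$. In this range the inequality therefore controls the solution after breaking as well.

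\emph{Step 3}. An explicit second-order operator maps the linearized flow at $\phi_c$ to the constant-coefficient flow. Two virial estimates then show that the local $H^1$ norm of the perturbation is square integrable in time.

\begin{theorem}\label{thm:main}
Let $\gamma<c<2\gamma$. There are $\delta_0,C>0$ with the following property. Let $u_0\in H^1(\R)$ satisfy $\norm{u_0-\phi_c}_{H^1}\le\delta\le\delta_0$, and let $u$ be any entropy solution on $[0,T)$, $0<T\le\infty$, with datum $u_0$.
\begin{enumerate}
\item[(i)] For all $0<t<T$,
\begin{equation}\label{eq:orbital}
\dist_{H^1}(u(t),\Oc)\le C\delta,\qquad \dist_X(u(t),\Oc)\le C(1+t^{-1/6})\,\delta^{1/2}.
\end{equation}
\item[(ii)] Let $T=\infty$ and $\sigma\in(\gamma,c)$, and allow $\delta_0$ to depend on $\sigma$. There are a speed $c_+$ with $|c_+-c|\le C\delta$ and a function $\xi$ with $\xi(t)/t\to c_+$ such that
\begin{equation}\label{eq:asymptotic}
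\lim_{t\to\infty}\norm{u(t)-\phi_{c_+}(\cdot-\xi(t))}_{H^1(x>\sigma t)}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

For the variational problem and for strong solutions, no upper bound on the speed is needed.

\begin{theorem}\label{thm:all}
The map $c\mapsto E(\phi_c)$ is a bijection from $(\gamma,\infty)$ onto $(0,\infty)$. For every $c>\gamma$ the following hold.
\begin{enumerate}
\item[(i)] The set of minimizers of $H$ on $\{u\in X:E(u)=E(\phi_c)\}$ is $\Oc\cup(-\Oc)$, and every minimizing sequence approaches this set in $X$.
\item[(ii)] Let $Y=H^1(\R)$ or $Y=X$. For each $\varepsilon>0$ there is $\delta>0$ such that every strong solution with $\norm{u_0-\phi_c}_Y<\delta$ satisfies $\dist_Y(u(t),\Oc)<\varepsilon$ throughout its lifespan.
\end{enumerate}
\end{theorem}

Both theorems hold for $-\phi_c$ by symmetry. Theorem~\ref{thm:main}(i) is false for $c>2\gamma$ (Remark~\ref{rem:sharp}). At the single speed $c=2\gamma$ we prove stability up to breaking, but we do not decide what happens afterwards.

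Step 2 follows the idea of Constantin and Strauss \cite{CS}, used for mCH peakons in \cite{QLL}. Palacios \cite{Pal} recently combined that idea with convexity and compactness to treat Camassa--Holm cuspons, and Section~\ref{sec:nonlinear} has the same structure. Our factorization is a global counterpart of the one in \cite[Proposition 4.1]{DLL}, and the linear bound in \eqref{eq:orbital} uses the local coercivity theorem of that paper. The scheme of two virial estimates linked by a Darboux transformation is that of Kowalczyk, Martel and Mu\~noz \cite{KMM}; see \cite{CDM} for a related method for BBM equations.

Section~\ref{sec:prelim} treats entropy solutions and the profiles. Section~\ref{sec:linear} constructs the Darboux transformation, and Section~\ref{sec:nonlinear} proves the global inequality. Orbital stability is proved in Section~\ref{sec:orbital} and asymptotic stability in Section~\ref{sec:asymptotic}. Throughout, $\ip{\cdot}{\cdot}$ is the $L^2(dx)$ pairing, and $C$ and $k$ denote large and small positive constants.

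\section{Entropy solutions and solitary-wave identities}\label{sec:prelim}
\subsection{Balance laws}
Let $G=\frac12e^{-|x|}$ and $q=u_x$. Applying $G*$ to \eqref{eq:mch} gives
\begin{equation}\label{eq:weak}
u_t+u^2q-\tfrac13q^3=N:=-G_x*\bigl(\tfrac23u^3+uq^2+\gamma u\bigr)-\tfrac13G*q^3 .
\end{equation}
For smooth solutions it follows that $q_t+(u^2-q^2)q_x=K-uq^2$, where
\[
K=\tfrac23u^3+\gamma u-G*\bigl(\tfrac23u^3+uq^2+\gamma u\bigr)-\tfrac13G_x*q^3 .
\]
On bounded subsets of $H^1$,
\begin{equation}\label{eq:NK}
\norm{N}_{L^2\cap L^\infty}+\norm K_\infty\le C(1+\norm q_\infty).
\end{equation}

\begin{definition}\label{def:entropy}
An entropy solution on $[0,T)$ with datum $u_0\in H^1$ is a distributional solution $u\in C([0,T);L^2)\cap L^\infty_\loc([0,T);H^1)$ of \eqref{eq:weak} such that $u(t)\to u_0$ in $H^1$ as $t\downarrow0$, $q\in L^\infty_\loc((0,T);L^\infty)$, and for every convex $\eta\in C^2(\R)$
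\begin{equation}\label{eq:entropy}
\partial_t\eta(q)+\partial_x\bigl(u^2\eta(q)-\Theta(q)\bigr)=\eta'(q)(K-uq^2)+2uq\,\eta(q)-\nu_\eta .
\end{equation}
Here $\Theta'(q)=q^2\eta'(q)$, and $\nu_\eta$ is a nonnegative Radon measure on $(0,T)\times\R$.
\end{definition}

Strong solutions satisfy \eqref{eq:entropy} with $\nu_\eta=0$. We write $\nu_2$ and $\nu_4$ for the measures associated with $q^2/2$ and $q^4/12$.

An entropy solution is continuous in $L^\infty$, weakly continuous in $H^1$, and locally Lipschitz in $(t,x)$ for $t>0$. We may multiply \eqref{eq:entropy} by a locally Lipschitz function and apply Leibniz's rule. This gives the following \emph{chain rule}: a finite sum $\sum_ja_j(t,x)\eta_j(q)$ with locally Lipschitz $a_j$ obeys the same balance law as for smooth solutions, with the additional source $-\sum_ja_j\nu_{\eta_j}$.

Call a time \emph{regular} if it is a Lebesgue point of $t\mapsto u(t)\in H^1$. Almost every time is regular. The densities, fluxes and non-measure sources that we integrate over $\R$ lie in $L^\infty_\loc((0,T);L^1)$, so their balance laws can be integrated between regular times. Upper bounds on norms extend from regular times to all times by weak lower semicontinuity.

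The action is $Q_c(u)=\int\ell(u,q)\,dx$, with
\[
\ell(u,q)=\tfrac1{12}q^4+\tfrac12(c-u^2)q^2+\tfrac12(c-\gamma)u^2-\tfrac14u^4 ,
\]
and \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:ham}
u_t+cu_x=\partial_xG*Q_c'(u),\qquad Q_c'(u)=\ell_u-\partial_x\ell_q .
\end{equation}
With a pair of functions $(f_0,f_1)$ we associate
\begin{equation}\label{eq:FR}
F=G*f_0-G_x*f_1,\qquad R=G_x*f_0-G*f_1 .
\end{equation}
Then $F_x=f_1+R$ and $R_x=F-f_0$. Hence, for smooth functions,
\begin{equation}\label{eq:flux}
f_0F_x+f_1F_{xx}=\tfrac12\partial_x\bigl(f_1^2+F^2-R^2\bigr).
\end{equation}

\begin{lemma}\label{lem:diss}
Let $u$ be an entropy solution. For regular times $s<t$ and every $c$,
\begin{equation}\label{eq:diss}
\Delta:=E(u(s))-E(u(t))\ge0,\qquad Q_c(u(t))+\Bigl(c-\sup_{[s,t]\times\R}u^2\Bigr)\Delta\le Q_c(u(s)).
\end{equation}
Moreover $\norm{u(t)}_\infty^2\le E(u(t))\le E(u_0)$ for all $t$.
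\end{lemma}
\begin{proof}
Take $(f_0,f_1)=(\ell_u,\ell_q)$, so that $u_t+cu_x=F_x$. The chain rule and \eqref{eq:flux} give
\[
(\partial_t+c\partial_x)\ell=\tfrac12\partial_x(\ell_q^2+F^2-R^2)-\nu_4-(c-u^2)\nu_2 .
\]
Integrate over $(s,t)\times\R$. Taking $c$ large shows that $\nu_2$ and $\nu_4$ are finite there. The coefficient of $c$ gives $\Delta=\nu_2((s,t)\times\R)$, and \eqref{eq:diss} follows. For the last assertion let $s\downarrow0$ and use $\norm u_\infty^2\le\int|uu_x|\le E(u)$.
\end{proof}

\subsection{Smoothing and existence}
\begin{proposition}\label{prop:smooth}
Every entropy solution with $E(u_0)\le E_0$ satisfies
\begin{equation}\label{eq:smooth}
\norm{q(t)}_\infty\le C(\gamma,E_0)\,(1+t^{-1/3}),\qquad 0<t<T.
\end{equation}
\end{proposition}
\begin{proof}
Let $p\ge4$ and $\eta=q_\pm^p$, where $q_\pm=\max(\pm q,0)$. Then $\Theta=\frac p{p+2}q^2\eta$. Multiply \eqref{eq:entropy} by $e^{\pm pu}$. By \eqref{eq:weak}, the derivatives of this factor contribute the source
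\[
\pm pe^{\pm pu}\bigl(\eta u_t+q(u^2\eta-\Theta)\bigr)=pe^{\pm pu}\eta\Bigl[-\Bigl(\frac p{p+2}-\frac13\Bigr)|q|^3\pm N\Bigr].
\]
Thus $\rho=e^uq_++e^{-u}q_-$, which is comparable to $|q|$, satisfies
\[
\frac1p\frac d{dt}\int\rho^p\le-k\int\rho^{p+3}+C(1+\norm\rho_\infty)\int(\rho^p+\rho^{p-1}),
\]
with constants independent of $p$.

Fix $0<s<s'<T$ with $s'-s\le1$. On $(s,s')\times\R$ put $\tilde\rho=(t-s)^{1/3}\rho$, and let
\[
\Gamma=\norm{\tilde\rho}_{L^\infty},\qquad I_p=\int_s^{s'}\!\!\int_\R\tilde\rho^{\,p}\,\frac{dx\,dt}{t-s}\quad(p\ge2).
\]
These quantities are finite. Multiply the differential inequality by $(t-s)^{p/3}$ and integrate. We obtain
\[
kI_{p+3}\le C(1+\Gamma)(I_p+I_{p-1})\le C(1+\Gamma)^2I_{p-1}.
\]
Since $I_p^{1/p}\to\Gamma$, iteration gives $\Gamma^4\le C(1+\Gamma)^2$, so $\Gamma\le C$. As $s$ and $s'$ are arbitrary, \eqref{eq:smooth} follows.
\end{proof}

\begin{remark}\label{rem:life}
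If $u$ is a strong solution with lifespan $T$, then $u(T'-t,-x)$ is a strong solution for each $T'<T$. So \eqref{eq:smooth} gives $\norm{u_{0,x}}_\infty\le C(1+T^{-1/3})$. Every $X$-ball contains smooth functions with arbitrarily large slope, and hence data with arbitrarily short lifespan.
\end{remark}

\begin{proposition}\label{prop:exist}
Every $u_0\in H^1$ is the datum of an entropy solution on $[0,\infty)$.
\end{proposition}
\begin{proof}
Add $\varepsilon u_{xx}$, $0<\varepsilon\le1$, to the right side of \eqref{eq:weak}, and mollify the datum. This semilinear parabolic problem has a smooth solution $u=u^\varepsilon$ as long as its $H^1\cap W^{1,\infty}$ norm stays bounded. We have $\frac d{dt}E=-\varepsilon\norm q_{H^1}^2$ and
\[
\bigl(\partial_t+(u^2-q^2)\partial_x-\varepsilon\partial_x^2\bigr)(u+q)=-\tfrac23q^3-uq^2+N+K .
\]
By \eqref{eq:NK} and the maximum principle, $Z=\norm{u+q}_\infty$ satisfies $\dot Z\le-\frac13Z^3+C$. So $u^\varepsilon$ is global, and
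\[
\norm{q^\varepsilon(t)}_\infty+\norm{u^\varepsilon_t(t)}_{H^{-1}}\le C(1+t^{-1/2})
\]
uniformly in $\varepsilon$. A subsequence converges locally uniformly on $[0,\infty)\times\R$. The limit $u$ is weakly continuous in $H^1$, with $u(0)=u_0$ and $E(u(t))\le E(u_0)$. Hence $u(t)\to u_0$ in $H^1$ as $t\downarrow0$.

We obtain strong convergence of $q^\varepsilon$ by the usual compensated compactness argument \cite{Tar,Daf}. For any $\eta\in C^2$, equation \eqref{eq:entropy} holds for $u^\varepsilon$ with $-\nu_\eta$ replaced by $\varepsilon\partial_x(\eta'q_x)-\varepsilon\eta''q_x^2$. By the energy identity and Murat's lemma, its left side is precompact in $H^{-1}_\loc((0,\infty)\times\R)$. Apply the div--curl lemma to the entropies $q$ and $q^3/3$. The terms containing $u^2$ cancel. If a bar denotes the average with respect to the Young measure of $q^\varepsilon$, the result is
\[
\overline{\tfrac15(q-\bar q)(q^5-\bar q^5)-\tfrac19(q^3-\bar q^3)^2}=-\tfrac19\Bigl(\overline{q^3}-\bar q^3\Bigr)^2\le0 .
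\]
By the Cauchy--Schwarz inequality, the function averaged on the left is positive for $q\ne\bar q$. So the Young measure is a Dirac mass, and a subsequence of $q^\varepsilon$ converges almost everywhere. Dominated convergence now gives \eqref{eq:weak} and \eqref{eq:entropy}. Finally, \eqref{eq:weak} gives $u_t\in L^\infty_\loc((0,\infty);L^2)$, so $u$ is continuous in $L^2$.
\end{proof}

\subsection{The solitary waves}
For $c>\gamma$ define the height $M_c>0$ by
\begin{equation}\label{eq:M}
M_c^2=\begin{cases}2(c-\gamma),&c\le2\gamma,\\ c+r,&c>2\gamma,\end{cases}
\qquad\text{where } r>0,\quad 4r^2+2\gamma r=c(c-2\gamma).
\end{equation}
Then $c\mapsto M_c$ is an increasing homeomorphism from $(\gamma,\infty)$ onto $(0,\infty)$. For $|s|\le M_c$ set
\[
A=\sqrt{c^2-2\gamma s^2},\qquad P=\sqrt{s^2-c+A},\qquad \omega=\tfrac12(c-s^2)+\tfrac16P^2,\qquad \Pi=2\omega P .
\]
At $s=M_c$ we have
\[
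(A,P^2,\omega)=\bigl(2\gamma-c,\,0,\,\gamma-\tfrac c2\bigr)\ \text{ if }c\le2\gamma,\qquad (A,P^2,\omega)=(2r,\,3r,\,0)\ \text{ if }c>2\gamma .
\]
In both cases $\Pi(M_c)=0$. The formulas $P^2=s^2(c+A-2\gamma)/(c+A)$ and $6\omega=A+2(c-s^2)$ show that $P>0$ for $0<|s|<M_c$ and $\omega>0$ for $|s|<M_c$. Expanding the squares and using $(P^2+c-s^2)^2=c^2-2\gamma s^2$, we find the factorization
\begin{equation}\label{eq:factor}
\ell(s,q)=\Pi q+\omega(q-P)^2+\tfrac1{12}(q^2-P^2)^2,\qquad |s|\le M_c,\quad q\in\R .
\end{equation}

The profile $\phi=\phi_c$ is defined by $|x|=\int_\phi^{M_c}ds/P(s)$. It is Lipschitz, decays exponentially, and satisfies $\phi_x=-\sgn(x)P(\phi)$. By \eqref{eq:factor}, $\ell=q\ell_q$ along $\phi$. Differentiating this relation gives $Q_c'(\phi)=0$ for $x\ne0$. Since $\ell_q(\phi,\phi_x)=-\sgn(x)\Pi(\phi)$ is continuous at $0$, we have $Q_c'(\phi)=0$ on $\R$.

For $c<2\gamma$ this is the smooth wave. With $\kappa=\sqrt{1-\gamma/c}$, it has the parametrization (cf.\ \cite{Mat})
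\begin{equation}\label{eq:param}
\phi=\frac c{\sqrt{2\gamma}}\sin\vartheta,\qquad x=\int_0^y\cos\vartheta\,dy',\qquad \tan\frac\vartheta2=\sqrt{\frac{c-\gamma}\gamma}\,\sech\kappa y .
\end{equation}
In this range $\phi$ is therefore smooth in $(c,x)$, and all its derivatives are $O(e^{-\kappa'|x|})$ for every $\kappa'<\kappa$, locally uniformly in $c$.

\begin{lemma}\label{lem:d}
The function $d(c)=Q_c(\phi_c)=2\int_0^{M_c}\Pi\,ds$ satisfies $d'(c)=E(\phi_c)$ and $d''(c)\ge1$ on $(\gamma,\infty)$. Also $E(\phi_c)\to0$ as $c\downarrow\gamma$.
\end{lemma}
\begin{proof}
Differentiating $\ell(s,P)=\Pi P$ in $c$ gives $\partial_c\Pi=(s^2+P^2)/(2P)$. Moreover $\Pi(s)$ vanishes at the speed for which $M_c=s$, and $E(\phi_c)=\int_0^{M_c}(s^2+P^2)P^{-1}ds$. By Tonelli's theorem, $d(c)=\int_\gamma^cE(\phi_{c'})\,dc'$.

The substitution $h=P/s$, for which $c+A=2\gamma/(1-h^2)$, gives
\[
E(\phi_c)=\int_{h_c}^{\kappa}\frac{2(1+h^2)}{(1-h^2)^2}\Bigl(\frac{2\gamma}{1-h^2}-c\Bigr)dh,\qquad \kappa=\sqrt{1-\gamma/c}.
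\]
Here $h_c=0$ if $c\le2\gamma$. If $c>2\gamma$, then $h_c\in(0,1)$ and $c=2\gamma(3-h_c^2)/\bigl((1-h_c^2)(3+h_c^2)\bigr)$. So $E(\phi_c)$ is continuous and tends to $0$ as $c\downarrow\gamma$. Differentiation yields
\[
\frac d{dc}E(\phi_c)=\frac1\kappa+\frac{4h_c^3}{3+6h_c^2-h_c^4}\ge1.\qedhere
\]
\end{proof}

\section{Darboux transformation and linear coercivity}\label{sec:linear}
In this section $\gamma<c<2\gamma$, $A=A(\phi)=c-\phi^2+\phi_x^2\ge2\gamma-c$, and $\mu=\phi-\phi_{xx}$. We have $Q_c'(u)=(c-u^2+u_x^2)m-\gamma u$, so $A\mu=\gamma\phi$. Linearization gives
\[
L=Q_c''(\phi)=-\partial_xA\partial_x+V,\qquad V=2A-\gamma-\frac{c^2}A,\qquad L\phi_x=0,\qquad L\partial_c\phi=-\mu .
\]
By \eqref{eq:ham}, the linearized flow in the moving frame is generated by
\begin{equation}\label{eq:gen}
\cA_cf=\partial_xG*Lf=Af_x-G*(Af_x)+G_x*(Vf).
\end{equation}
Set
\[
\beta=\frac\gamma c=1-\kappa^2,\qquad a=\frac Ac,\qquad g=(1+a)\frac{\phi_x}\phi,\qquad y=\int_0^x\frac{dx'}a,\qquad \partial=\partial_y=a\partial_x .
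\]
The map $x\mapsto y$ is a smooth bi-Lipschitz diffeomorphism, and $y-x$ is bounded. We regard functions as functions of either variable. Primes and adjoints refer to $y$. Define
\begin{equation}\label{eq:T}
\cT f=(1-\partial^2)^{-1}\bigl(f''-(gf)'+\kappa^2af\bigr).
\end{equation}
Since $g$ is bounded, $\cT+\mathrm{Id}$ is an integral operator with kernel $O(e^{-|y-y'|})$.

\begin{proposition}\label{prop:darboux}
Let $\cA_{\mathrm{free}}=c\partial-\gamma\partial(1-\partial^2)^{-1}$. Then $\cT\cA_c=\cA_{\mathrm{free}}\cT$ on $H^1$, and $\cT\phi_x=\cT\partial_c\phi=0$.
\end{proposition}
\begin{proof}
The formulas for $P$ and $A$ give the first two of the relations
\begin{equation}\label{eq:ag}
g^2=(1+a)(1+a-2\beta),\qquad a'=(a-1)g,\qquad g'=a^2-\beta a-\kappa^2 .
\end{equation}
The third follows by differentiating the first. With $U=2a^2-\beta a-1$, we have
\[
aL=c(U-\partial^2),\qquad a(1-\partial_x^2)=a-\partial a^{-1}\partial .
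\]
Introduce the operators
\[
D_0=a\partial^2+g\partial+\kappa^2,\qquad D_1=\partial^2+g\partial+a-\beta,\qquad D_2=\partial^2+g\partial+\kappa^2a .
\]
From \eqref{eq:ag} we compute the compositions
\begin{align*}
\partial D_0&=a\bigl(\partial^3+g\partial^2+(a-\beta)\partial\bigr),\\
\partial D_1&=\partial^3+g\partial^2+(a^2+\kappa^2a-1)\partial+(a-1)g,\\
\partial^2D_1&=\partial^4+g\partial^3+(U+\kappa^2a-\kappa^2)\partial^2+(U-\kappa^2)g\partial+U(a-\beta)-\kappa^4a .
\end{align*}
Comparing coefficients, we obtain
\begin{equation}\label{eq:three}
\partial D_0=aD_1\partial,\qquad (a-\partial a^{-1}\partial)D_0=D_2(1-\partial^2),\qquad (U-\partial^2)D_1=D_2(\kappa^2-\partial^2).
\end{equation}

Let $f\in C_c^\infty$, so that $(a-\partial a^{-1}\partial)\cA_cf=\partial Lf$. Apply $D_0^*$ and use the adjoints of \eqref{eq:three}:
\[
(1-\partial^2)D_2^*\cA_cf=D_0^*\partial Lf=\partial D_1^*aLf=c\,\partial(\kappa^2-\partial^2)D_2^*f .
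\]
Now $\cT=(1-\partial^2)^{-1}D_2^*$ and $\cA_{\mathrm{free}}=c\,\partial(\kappa^2-\partial^2)(1-\partial^2)^{-1}$, so the first claim follows by density. The second follows from $\cA_c\phi_x=0$, $\cA_c\partial_c\phi=-\phi_x$, and the injectivity of $\cA_{\mathrm{free}}$ on $H^1$.
\end{proof}

Put $\zeta_*(x)=\sech^2(\kappa x/4)$ and $\norm f_\loc^2=\int\zeta_*f^2\,dx$. Using $y$ in place of $x$ gives an equivalent norm.

\begin{proposition}\label{prop:invert}
For $f\in H^1$,
\[
\norm f_\loc\le C\bigl(\norm{\cT f}_\loc+|\ip f{\phi_x}|+|\ip f\mu|\bigr).
\]
\end{proposition}
\begin{proof}
Let $z=\cT f$, $W_1=f+z$ and $W_2=W_1'-gf$. Then \eqref{eq:T} becomes
\[
W'=\begin{pmatrix}g&1\\-\kappa^2a&0\end{pmatrix}W+\begin{pmatrix}-g\\1+\kappa^2a\end{pmatrix}z .
\]
As $y\to\pm\infty$ we have $a\to1$ and $g\to\mp2\kappa$, so the limiting matrix has the double eigenvalue $\mp\kappa$. Hence the propagator from $y'$ to $y$ is $O(e^{-\kappa|y-y'|/2})$ whenever $y'$ lies between $0$ and $y$. For such points $\zeta_*(y)\le\zeta_*(y')$. By Young's inequality, the solution $W^0$ with $W^0(0)=0$ satisfies $\norm{W^0}_\loc\le C\norm z_\loc$.

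The first component of $W-W^0$ is annihilated by the second-order operator $D_2^*$. By Proposition~\ref{prop:darboux}, the kernel of this operator is spanned by $\phi_x$ and $\partial_c\phi$. Thus
\[
f=W_1^0-z+\lambda_1\phi_x+\lambda_2\partial_c\phi .
\]
Pairing with $\phi_x$ and $\mu$ bounds $\lambda_1$ and $\lambda_2$, because $\ip{\partial_c\phi}\mu=d''(c)\ge1$ and the cross terms vanish by parity.
\end{proof}

\section{Global nonlinear coercivity}\label{sec:nonlinear}
Let $c>\gamma$ be arbitrary, and define
\[
\F_c(u)=Q_c(u)-d(c)+\bigl(E(u)-E(\phi_c)\bigr)^2 .
\]
For $u\in X\setminus\{0\}$ let $c_*=c_*(u)$ be the speed with $M_{c_*}=\norm u_\infty$. After a translation and a change of sign we may assume $u(0)=M_{c_*}$. With $\tilde q=-\sgn(x)u_x$, and with $\omega$, $P$, $\Pi$ taken at the speed $c_*$, set
\[
\cD(u)=\int_\R\Bigl[\omega(u)\bigl(\tilde q-P(u)\bigr)^2+\frac1{12}\bigl(\tilde q^2-P(u)^2\bigr)^2\Bigr]dx\ge0 .
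\]

\begin{proposition}\label{prop:global}
Let $u\in X\setminus\{0\}$, $\epsilon=c_*(u)-c$ and $e=E(u)-E(\phi_c)$. Then
\begin{equation}\label{eq:global}
Q_c(u)-d(c)\ge\cD(u)+\tfrac12\epsilon^2-\epsilon e,\qquad \F_c(u)\ge\cD(u)+\tfrac16(\epsilon^2+e^2).
\end{equation}
\end{proposition}
\begin{proof}
The density $\ell$ is even in $q$, and $\int\Pi(u)\tilde q\,dx=2\int_0^{M_{c_*}}\Pi\,ds=d(c_*)$. So \eqref{eq:factor} gives $Q_{c_*}(u)=d(c_*)+\cD(u)$. Since $Q_c=Q_{c_*}-\epsilon E$,
\[
Q_c(u)-d(c)=\cD(u)+\bigl[d(c_*)-d(c)-\epsilon d'(c)\bigr]-\epsilon e .
\]
The bracket is at least $\frac12\epsilon^2$ by Lemma~\ref{lem:d}. Finally, $\frac12\epsilon^2-\epsilon e+e^2\ge\frac16(\epsilon^2+e^2)$.
\end{proof}

\begin{proposition}\label{prop:compact}
If $u_n\in X\setminus\{0\}$ and $\F_c(u_n)\to0$, then $\dist_X\bigl(u_n,\Oc\cup(-\Oc)\bigr)\to0$.
\end{proposition}
\begin{proof}
It suffices to prove this along a subsequence. Normalize $u_n(0)=\norm{u_n}_\infty$. By \eqref{eq:global},
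\[
c_*(u_n)\to c,\qquad E(u_n)\to E(\phi_c),\qquad \cD(u_n)\to0 .
\]
We may assume that $u_n\to u$ weakly in $H^1$ and locally uniformly. Then $|u|\le u(0)=M_c$.

On a compact subset of $\{|u|<M_c\}$, the weights $\omega(u_n)$ are eventually bounded below, and $P(u_n)$ converges uniformly. Hence $u_x=-\sgn(x)P(u)$ on $\{|u|<M_c\}$, with $P$ taken at the speed $c$. On the complement, $u_x=0$ almost everywhere. So $u$ is monotone on each half-line. It equals $M_c$ on a compact interval $J\ni0$, and on each side of $J$ it is a translate of the corresponding half of $\phi_c$. Therefore
\[
E(\phi_c)+\tfrac12M_c^2|J|=E(u)\le\lim E(u_n)=E(\phi_c).
\]
It follows that $J=\{0\}$, $u=\phi_c$, and $u_n\to\phi_c$ strongly in $H^1$.

All terms of $Q_c$ other than $\frac1{12}\int u_x^4$ are continuous on $H^1$, and $Q_c(u_n)\to d(c)$. Thus $\norm{u_{n,x}}_4\to\norm{\phi_x}_4$, and uniform convexity of $L^4$ gives convergence in $X$.
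\end{proof}

For the linear rate we use the following result of Deng, Li and Liu. They prove it for any penalty coefficient larger than $\frac12\sqrt{1-\gamma/c}$, which includes our coefficient $1$.

\begin{proposition}[{\cite[Proposition 4.3 and Lemma 5.1]{DLL}}]\label{prop:DLL}
Let $\gamma<c<2\gamma$. There are $\rho_c,k>0$ such that $\F_c(u)\ge k\dist_{H^1}(u,\Oc)^2$ whenever $\dist_X(u,\Oc)<\rho_c$.
\end{proposition}

\section{Proof of orbital stability}\label{sec:orbital}
The sets $\Oc$ and $-\Oc$ are at positive distance in $L^2$. A solution that starts near $\Oc$ and stays near their union therefore stays near $\Oc$, by continuity in $L^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We first treat $t\le1$. Let $v(t,x)=u(t,x+ct)-\phi(x)$. By \eqref{eq:ham} and $L\phi_x=0$,
\begin{equation}\label{eq:mu}
\frac d{dt}\ip v\mu=-\ip{Q_c'(\phi+v)-Lv}{\phi_x}=O\bigl((1+\norm q_\infty)\norm v_{H^1}^2\bigr).
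\end{equation}
Also $E(u)=E(\phi)+\ip v\mu+\frac12\norm v_{H^1}^2$ and $E(u(t))\le E(u_0)$. With \eqref{eq:smooth} this gives
\[
\norm{v(t)}_{H^1}^2\le\delta^2+C\int_0^t(1+s^{-1/3})\norm{v(s)}_{H^1}^2\,ds .
\]
By Gronwall's inequality, $\norm{v(t)}_{H^1}\le C\delta$ for $t\le1$.

Suppose $T>1$, and fix a regular time $t_0\in(\frac12,1)$. Since $Q_c'(\phi)=0$ and $\norm{v_x(t_0)}_\infty\le C$, we have $\F_c(u(t_0))\le C\delta^2$. Put
\[
\epsilon(t)=c_*(u(t))-c,\qquad \Delta(t)=E(u(t_0))-E(u(t)),\qquad e_0=E(u(t_0))-E(\phi)=O(\delta),
\]
and $\epsilon_*=\frac14\min(2\gamma-c,\,c-\gamma)$. The function $\epsilon$ is continuous, and $\epsilon(t_0)=O(\delta)$. As long as $|\epsilon|\le\epsilon_*$, formula \eqref{eq:M} gives $u^2\le c-2\epsilon_*$. At regular times in this interval, \eqref{eq:diss} and \eqref{eq:global} yield
\[
Q_c(u(t_0))-d(c)\ge2\epsilon_*\Delta+\tfrac12\epsilon^2-\epsilon(e_0-\Delta)\ge\epsilon_*\Delta+\tfrac14\epsilon^2-e_0^2 .
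\]
Thus $\epsilon_*\Delta+\frac14\epsilon^2\le\F_c(u(t_0))\le C\delta^2$. For small $\delta_0$, $|\epsilon|$ never reaches $\epsilon_*$. Consequently, at all regular times $t>t_0$,
\[
\F_c(u(t))\le Q_c(u(t_0))-d(c)+(e_0-\Delta)^2\le C\delta^2 .
\]
Proposition~\ref{prop:compact} gives $\dist_X(u(t),\Oc)<\rho_c$, and Proposition~\ref{prop:DLL} then gives $\dist_{H^1}(u(t),\Oc)\le C\delta$. This extends to all times by weak lower semicontinuity, the translations being locally bounded by continuity in $L^2$. The second bound in \eqref{eq:orbital} follows from \eqref{eq:smooth} and $\norm f_4^2\le\norm f_\infty\norm f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The first assertion follows from Lemma~\ref{lem:d}. On the constraint set $\F_c=H-H(\phi_c)$, so (i) follows from Propositions~\ref{prop:global} and \ref{prop:compact}. The functional $\F_c$ is continuous on $X$ and conserved by strong solutions. This gives (ii) for $Y=X$.

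For $Y=H^1$, let $u_n$ be strong solutions with lifespans $T_n$ and $\norm{u_n(0)-\phi}_{H^1}\le\delta_n$, where $0<\delta_n\to0$. By \eqref{eq:weak}, \eqref{eq:NK} and \eqref{eq:smooth}, $\norm{\partial_tu_n}_{H^{-1}}\le C(1+t^{-1/3})$. For any times $t_n\le\delta_n$ with $t_n<T_n$, it follows that $u_n(t_n)\rightharpoonup\phi$ in $H^1$. The convergence is strong because $E$ is conserved. This settles the times $t\le\delta_n$. By Proposition~\ref{prop:compact} and conservation of $\F_c\ge0$, it remains to show that, when $T_n>\delta_n$,
\begin{equation}\label{eq:L4}
\limsup_n\int q_n(\delta_n)^4\,dx\le\int\phi_x^4\,dx .
\end{equation}

Let $\Lambda_n=C(1+\delta_n^{-1/3})$ be the bound \eqref{eq:smooth} at time $\delta_n$. Define $\eta_n$ by $\eta_n''(q)=\min(q^2,\Lambda_n^2)$ and $\eta_n(0)=\eta_n'(0)=0$. Then
\[
0\le q\eta_n'\le4\eta_n,\qquad |\eta_n'|\le4\eta_n+q^2,\qquad |\eta_n'|\le\Lambda_n^2|q|,\qquad \eta_n\le\tfrac1{12}q^4 .
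\]
By the first two inequalities and \eqref{eq:entropy}, $Z_n=1+\int\eta_n(q_n)\,dx$ satisfies $\dot Z_n\le C(1+t^{-1/3})Z_n$ uniformly in $n$. By the last two,
\[
Z_n(0)\le1+\tfrac1{12}\int\phi_x^4\,dx+C\Lambda_n^2\delta_n,\qquad \Lambda_n^2\delta_n\to0 .
\]
At time $\delta_n$ we have $\eta_n(q_n)=q_n^4/12$, and \eqref{eq:L4} follows.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $c>2\gamma$. If an entropy solution with datum $\phi_c$ stayed on $\Oc$, it would equal $\phi_c(x-ct)$ by \eqref{eq:ham}. At the crest of this wave, $u^2-c=r$ and $q$ jumps from $p=\sqrt{3r}$ to $-p$. The singular part of the left side of \eqref{eq:entropy} then has coefficient $\frac13\int_{-p}^pq(p^2-q^2)\eta''(q)\,dq$. This is positive for $\eta=q_+^4$, contradicting $\nu_\eta\ge0$. So Theorem~\ref{thm:main}(i) fails for these speeds.
\end{remark}

\section{Modulation and proof of asymptotic stability}\label{sec:asymptotic}
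We now write $c_0$ for the speed in Theorem~\ref{thm:main}, and assume $T=\infty$. The objects $\kappa$, $y$, $\cT$, $\cA_{\mathrm{free}}$ and $\norm\cdot_\loc$ are those of the speed $c_0$. We work on $t\ge1$, where $\norm q_\infty\le C$. A coefficient is called \emph{localized} if it and its derivatives in $(c,x)$ are $O(e^{-\kappa|x|/2})$, uniformly for $c$ near $c_0$. Constants may depend on $\gamma$, $c_0$ and $\sigma$, but not on $\delta$ or on the parameters $B$ and $\theta_0$ below. Differential inequalities in time are meant in the sense of distributions.

\subsection{Modulation}
By \eqref{eq:orbital} and the implicit function theorem, we can write
\begin{equation}\label{eq:mod}
u(t,x+\xi(t))=\phi(x)+v(t,x),\qquad \ip v{\phi_x}=\ip v\mu=0,\qquad |c-c_0|+\norm v_{H^1}\le C\delta,
\end{equation}
where from now on $\phi$, $\mu$, $L$ and $\ell$ are taken at the speed $c=c(t)$. Indeed, at the wave the Jacobian of the two conditions with respect to $(\xi,c)$ is diagonal, with entries $\norm{\phi_x}_2^2$ and $-d''(c_0)$. The parameters are $C^1$ functions of $u\in L^2$, hence locally Lipschitz in $t$. For small $\delta$ we have $c-u^2\ge k$.

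Put $w=v_x$, $\alpha=\dot\xi-c$ and $S=\norm v_\loc^2+\norm w_\loc^2$. The relative action density is
\begin{align}
b(c,x,v,w)&=\ell(\phi+v,\phi_x+w)-\ell(\phi,\phi_x)-\ell_u(\phi,\phi_x)v-\ell_q(\phi,\phi_x)w\notag\\
&=\ell(v,w)+\tilde b,\label{eq:b}
\end{align}
where $\tilde b$ is a sum of monomials of degree two or three in $(v,w)$ with localized coefficients. Subscripts on $b$ denote partial derivatives in its four arguments. Since $b_{ww}\ge c-u^2\ge k$ and $|b_w(c,x,v,0)|\le C|\phi_xv|$, Taylor's formula in $w$ gives the lower bound in
\begin{equation}\label{eq:bbound}
k(v^2+w^2)-C\zeta_*v^2\le b\le C(v^2+w^2).
\end{equation}
The upper bound holds because $w$ is bounded.

Define $F$ and $R$ by \eqref{eq:FR} with $(f_0,f_1)=(b_v,b_w)$. Then \eqref{eq:ham} becomes
\begin{equation}\label{eq:v}
v_t=F_x+\alpha(\phi_x+w)-\dot c\,\partial_c\phi,
\end{equation}
where
\begin{equation}\label{eq:n}
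F_x=\cA_cv+n,\qquad |n|\le C\bigl(v^2+w^2+G*(v^2+w^2)\bigr).
\end{equation}
We have $|\ip{F_x}{\phi_x}|\le C(\norm v_\loc+S)$, and $|\ip{F_x}\mu|\le CS$ as in \eqref{eq:mu}. Differentiating the orthogonality conditions therefore gives
\[
|\alpha|\le C(\norm v_\loc+S)+C(|\alpha|+|\dot c|)\norm v_\loc,\qquad |\dot c|\le CS+C(|\alpha|+|\dot c|)\norm v_\loc .
\]
Hence
\begin{equation}\label{eq:par}
|\alpha|\le C(\norm v_\loc+S),\qquad |\dot c|\le CS .
\end{equation}

\subsection{Two virial estimates}
For $B\ge4$ let $\zeta_B(x)=\sech^2(x/B)$. Since $\zeta_B''\le4B^{-2}\zeta_B$, we have $G*\zeta_B\le(1-4B^{-2})^{-1}\zeta_B$. By Jensen's inequality,
\begin{equation}\label{eq:conv}
\int\zeta_B\,(G*|f|)^p\le(1-4B^{-2})^{-1}\int\zeta_B|f|^p,\qquad p=1,2 .
\end{equation}
The same holds for translates of $\zeta_B$. Recall also that $|G_x|=G$ almost everywhere.

Let $\lambda_0=c_0-\frac12(\gamma+\sigma)\in(0,c_0-\gamma)$. For $\lambda\in\{0,\lambda_0\}$ and $\theta_0\in\R$ set
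\[
\theta(t)=\theta_0-\lambda t,\qquad \psi=B\Bigl(1+\tanh\frac{x-\theta}B\Bigr),\qquad \zeta=\psi_x=\zeta_B(x-\theta),
\]
\[
\norm f_\zeta^2=\int\zeta f^2\,dx,\qquad \cN^2=\norm v_\zeta^2+\norm w_\zeta^2,\qquad I=\int\psi\,b\,dx .
\]
We take $B\ge8/\kappa$, so that $S\le\cN^2$ when $\theta\equiv0$.

\begin{lemma}\label{lem:v1}
If $B$ is large and $B\delta$ is small, then
\begin{align}
\dot I&\le-k\cN^2+C\norm v_\loc^2&&\text{if }\lambda=\theta_0=0,\label{eq:v1a}\\
\dot I&\le CS&&\text{if }\lambda=\lambda_0,\ \theta_0\in\R.\label{eq:v1b}
\end{align}
\end{lemma}
\begin{proof}
The chain rule, \eqref{eq:v} and \eqref{eq:flux} give, in the moving frame,
\[
\partial_tb=\partial_x\bigl[\tfrac12(b_w^2+F^2-R^2)+\alpha b\bigr]+\alpha m_1+\dot c\,m_2-\nu_4-(c-u^2)\nu_2 .
\]
Here $\partial_t$ and $\partial_x$ are total derivatives, and
\[
m_1=b_v\phi_x+b_w\phi_{xx}-b_x,\qquad m_2=b_c-b_v\partial_c\phi-b_w\partial_c\phi_x .
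\]
The measure terms are nonpositive, so
\begin{equation}\label{eq:Idot}
\dot I\le(\lambda-\alpha)\int\zeta b-\frac12\int\zeta(b_w^2+F^2-R^2)+\int\psi(\alpha m_1+\dot c\,m_2).
\end{equation}

\emph{The modulation terms.} The linear part of $m_1$ is $\chi_0v+\chi_1w$, with $\chi_0,\chi_1$ localized. Its integral is $\ip{L\phi_x}v=0$ for every $v\in H^1$, so it equals $\partial_x(\chi_1v)$. Since $0\le\psi\le2B$ and $\zeta\le1$, we get $|\int\psi m_1|\le C\norm v_\loc+CBS$. Also $\int|m_2|\le C\delta$. By \eqref{eq:par}, the last integral in \eqref{eq:Idot} is at most $C\norm v_\loc^2+CB\delta S$. Moreover $|\alpha\int\zeta b|\le C\delta\cN^2$.

\emph{The local flux.} With $u$ and $q$ evaluated in the moving frame,
\[
b_w=\Bigl[c-u^2+\tfrac1{12}w^2+\tfrac14(q+\phi_x)^2\Bigr]w-(2\phi+v)\phi_xv .
\]
The bracket is bounded, and $c-u^2=c-\phi^2+O(\delta)$ is positive. With $\tilde w=(1-\phi^2/c)w$, it follows that
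\[
\norm{b_w}_\zeta^2\ge c^2\norm{\tilde w}_\zeta^2+\frac16\int\zeta(c-\phi^2)w^4-C\delta\cN^2-C\cN\norm v_\loc .
\]

\emph{The nonlocal flux.} By \eqref{eq:b}, each of $b_v-(c-\gamma)v$ and $b_w-cw$ is a linear form in $(v,w)$ with localized coefficients, plus $O(v^2+w^2)$. For localized $\chi$ we write $\chi w=(\chi v)_x-\chi_xv$. This shows that the convolutions of $\chi v$ and $\chi w$ with $G$ and $G_x$ are $O(\norm v_\loc)$ in $L^2$. Next, $\norm{G*(v^2+w^2)}_\infty\le C\delta^2$, so \eqref{eq:conv} with $p=1$ gives $\norm{G*(v^2+w^2)}_\zeta\le C\delta\cN$. Therefore
\[
\norm{F-cv+\gamma G*v}_\zeta+\norm{R+\gamma G*\tilde w}_\zeta\le C\norm v_\loc+C\delta\cN .
\]

We now use \eqref{eq:conv} with $p=2$ and collect the estimates:
\begin{align*}
\dot I\le{}&\lambda\int\zeta b-\frac12\int\zeta\Bigl[(c-\gamma)^2v^2+(c^2-\gamma^2)\tilde w^2+\frac16(c-\phi^2)w^4\Bigr]\\
&+C(B^{-1}+\delta)\cN^2+C\cN\norm v_\loc+C\norm v_\loc^2+CB\delta S .
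\end{align*}
Since $|\tilde w|\ge k|w|$, Young's inequality gives \eqref{eq:v1a}.

For \eqref{eq:v1b}, note that $b\le\frac{c-\gamma}2v^2+\frac c2w^2+\frac1{12}w^4+C\zeta_*(v^2+w^2)$ by \eqref{eq:b}. Replacing $\tilde w$ by $w$ and $c-\phi^2$ by $c$ costs $O(S)$. Since $c-\gamma-\lambda_0\ge k$, the first line of the last display is at most $-k\cN^2+CS$. Young's inequality again completes the proof.
\end{proof}

The second estimate controls the term $\norm v_\loc^2$ in \eqref{eq:v1a}. Set
\[
z=\cT v,\qquad \Psi(y)=\frac4\kappa\tanh\Bigl(\frac{\kappa y}4\Bigr)\zeta_B(y),\qquad J=\frac12\int\Psi z^2\,dy .
\]

\begin{lemma}\label{lem:v2}
Let $\theta\equiv0$. For small $\delta$,
\begin{equation}\label{eq:v2}
\dot J\le-k\norm v_\loc^2+C(B^{-1}+\delta)\cN^2 .
\end{equation}
\end{lemma}
\begin{proof}
The measures $\zeta_B(x)\,dx$ and $\zeta_B(y)\,dy$ are comparable uniformly in $B$. By \eqref{eq:conv}, $\cT$ is bounded on $L^1(\zeta\,dx)$, $L^2(\zeta\,dx)$ and $L^\infty$, uniformly in $B$. In particular $\norm z_\zeta\le C\cN$ and $\norm z_\infty\le C\delta$.

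Write \eqref{eq:v} as $v_t=\cA_{c_0}v+\alpha\,\partial_x\phi_{c_0}+f+n$, where
\[
f=(\cA_c-\cA_{c_0})v+\alpha\,\partial_x(\phi_c-\phi_{c_0})+\alpha w-\dot c\,\partial_c\phi .
\]
By \eqref{eq:gen}, \eqref{eq:n}, \eqref{eq:par} and \eqref{eq:conv}, we have $\norm f_\zeta\le C\delta\cN$ and $\int\zeta|n|\le C\cN^2$. Proposition~\ref{prop:darboux} gives $z_t=\cA_{\mathrm{free}}z+\cT(f+n)$. With $h=(1-\partial^2)^{-1}z$, integration by parts yields
\[
\dot J=-\frac12\int\Psi'\bigl(c_0z^2-\gamma h^2+\gamma h'^2\bigr)dy+\int\Psi z\,\cT(f+n)\,dy .
\]
The last integral is at most $C\norm z_\zeta\norm f_\zeta+C\norm z_\infty\int\zeta|n|\le C\delta\cN^2$.

Since $\zeta_*(1-\zeta_B)\le B^{-2}y^2\zeta_*\le CB^{-2}\zeta_B$, we have $\Psi'=\zeta_*+O(B^{-1}\zeta_B)$. Apply \eqref{eq:conv} in the variable $y$, both to $\zeta_B$ and to $\zeta_*=\zeta_{4/\kappa}$. We obtain
\[
\dot J\le-\frac12\Bigl(c_0-\frac\gamma{1-\kappa^2/4}\Bigr)\int\zeta_*(y)z^2\,dy+C(B^{-1}+\delta)\cN^2 .
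\]
The constant in parentheses is positive because $\gamma=c_0(1-\kappa^2)$. Finally, by \eqref{eq:mod}, the two pairings in Proposition~\ref{prop:invert}, taken at the speed $c_0$, are $O(\delta\norm v_\loc)$. Hence $\norm v_\loc\le C\norm z_\loc$, and \eqref{eq:v2} follows.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
First take $\theta\equiv0$. Add to \eqref{eq:v1a} a multiple $C_1$ of \eqref{eq:v2}, large enough to cancel the term $\norm v_\loc^2$. The constant $C_1$ is independent of $B$ and $\delta$. Fixing $B$ large and then $\delta_0$ small, we obtain
\[
\frac d{dt}(I+C_1J)\le-k\cN^2\le-kS .
\]
Since $|I|+|J|\le CB\delta^2$,
\begin{equation}\label{eq:decay}
\int_1^\infty S\,dt\le CB\delta^2 .
\end{equation}
By \eqref{eq:par}, $\dot c\in L^1(1,\infty)$ and $\alpha\in L^2(1,\infty)$. Hence $c(t)$ converges to some $c_+$ with $|c_+-c_0|\le C\delta$, and $\xi(t)/t\to c_+$. The function $\norm v_\loc^2$ is integrable, and it is Lipschitz by \eqref{eq:v}. So it tends to zero.

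Now take $\lambda=\lambda_0$, and let $\varepsilon>0$. By \eqref{eq:decay} there is a regular time $s>1$ with $\int_s^\infty S\,dt\le\varepsilon$. By dominated convergence we can then choose $\theta_0$ so large that $I(s)\le\varepsilon$. From \eqref{eq:v1b} we get $I(t)\le C\varepsilon$ for all regular $t>s$. Since $\psi\ge B$ for $x\ge\theta(t)$, \eqref{eq:bbound} gives
\[
\int_{x>\theta(t)}(v^2+w^2)\,dx\le C\varepsilon+C\norm{v(t)}_\loc^2 .
\]
By weak lower semicontinuity this holds for every $t>s$. In the original frame, the left endpoint of this region is
\[
\xi(t)+\theta(t)=\Bigl(\frac{\gamma+\sigma}2+c_+-c_0+o(1)\Bigr)t .
\]
If $\delta_0$ is small, this is less than $\sigma t$ for large $t$. Since $\varepsilon$ is arbitrary and $\phi_{c(t)}\to\phi_{c_+}$ in $H^1$, \eqref{eq:asymptotic} follows.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ben} T. B. Benjamin, The stability of solitary waves, Proc. Roy. Soc. London A 328 (1972), 153--183.
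\bibitem{CLLW} R. M. Chen, Y. Lan, Y. Liu and Z. Wang, Asymptotic stability of smooth solitons and multi-solitons for the Camassa--Holm equation, arXiv:2601.17793.
\bibitem{CS} A. Constantin and W. Strauss, Stability of peakons, Comm. Pure Appl. Math. 53 (2000), 603--610.
\bibitem{CDM} S. Cuccagna, D. Del Santo and M. Maeda, The virial--Kato method and the asymptotic stability of solitons of the generalized Benjamin, Bona and Mahony equation, arXiv:2610.41549.
\bibitem{Daf} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
\bibitem{DLaL} X. Deng, S. Lafortune and Z. Liu, Orbital stability of smooth solitary waves for the modified Camassa--Holm equation, arXiv:2412.19342.
\bibitem{DLL} X. Deng, J. Li and Z. Liu, Nonlinear coercivity and orbital stability of smooth solitary waves for the modified Camassa--Holm equation, arXiv preprint, October 2026.
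\bibitem{FGLQ} Y. Fu, G. Gui, Y. Liu and C. Qu, On the Cauchy problem for the integrable modified Camassa--Holm equation with cubic nonlinearity, J. Differential Equations 255 (2013), 1905--1938.
\bibitem{GLL} Y. Gao, L. Li and J.-G. Liu, Patched peakon weak solutions of the modified Camassa--Holm equation, Physica D 390 (2019), 15--35.
\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry I, J. Funct. Anal. 74 (1987), 160--197.
\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes, J. Eur. Math. Soc. 24 (2022), 2133--2167.
\bibitem{LL} J. Li and Y. Liu, Stability of solitary waves for the modified Camassa--Holm equation, Ann. PDE 7 (2021).
\bibitem{LLZ} J. Li, Y. Liu and G. Zhu, Orbital stability of smooth solitons for the modified Camassa--Holm equation, Adv. Math. 454 (2024).
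\bibitem{LTT} Z. Lu, F. Tang and S.-F. Tian, Stability of $N$-soliton solutions for the modified Camassa--Holm equation, arXiv:2606.01618.
\bibitem{MM} Y. Martel and F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, Arch. Ration. Mech. Anal. 157 (2001), 219--254.
\bibitem{Mat} Y. Matsuno, Smooth and singular multisoliton solutions of a modified Camassa--Holm equation with cubic nonlinearity and linear dispersion, J. Phys. A 47 (2014); arXiv:1310.4011.
\bibitem{Pal} J. M. Palacios, Orbital stability of Camassa--Holm cuspons, arXiv:2612.14583.
\bibitem{PW} R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, Comm. Math. Phys. 164 (1994), 305--349.
\bibitem{QLL} C. Qu, X. Liu and Y. Liu, Stability of peakons for an integrable modified Camassa--Holm equation with cubic nonlinearity, Comm. Math. Phys. 322 (2013), 967--997.
\bibitem{Tar} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, Pitman, 1979, 136--212.
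\bibitem{YF} Y. Yang and E. Fan, On the long-time asymptotics of the modified Camassa--Holm equation in space-time solitonic regions, Adv. Math. 402 (2022); arXiv:2101.02489.
\bibitem{Zh} Q. Zhang, Global wellposedness of cubic Camassa--Holm equations, Nonlinear Anal. 133 (2016), 61--73.
\bibitem{ZZ} Zhang and Zhu, J. Differential Equations (2025); result quoted from \cite{DLL}.
\end{thebibliography}
\end{document}
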